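\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[The Diederich-Forn{\ae}ss and Hyperconvexity Indices]{On the Equality of the Diederich-Forn{\ae}ss Indices and the Hyperconvexity Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a bounded pseudoconvex domain $\Omega\subset\C^n$ with $C^k$ boundary, $1\leq k\leq\infty$, carries a continuous negative plurisubharmonic function bounded below by $-C\dist(z,b\Omega)^\eta$. We prove that for every $0<s<\eta$ there is a $C^k$ defining function $r$ such that $-(-r)^s$ is strictly plurisubharmonic on $\Omega$. Thus the weak and strong Diederich-Forn{\ae}ss indices of a $C^2$ domain agree, which answers a question of Harrington, and both equal Chen's hyperconvexity index. We also show that on Lipschitz domains the hyperconvexity index can exceed the weak Diederich-Forn{\ae}ss index.
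\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

For a bounded pseudoconvex domain $\Omega\subset\C^n$, write $\delta=\delta_\Omega$ for the distance to $b\Omega$. If $b\Omega$ is $C^2$, a theorem of Diederich and Forn{\ae}ss \cite{DiFo77b} provides a $C^2$ defining function $r$ and an exponent $0<\eta<1$ for which $-(-r)^\eta$ is strictly plurisubharmonic. The best such exponent can be measured in several ways, according to how much is asked of the plurisubharmonic function.

\begin{defn}
\label{defn:indices}
Each of the following indices is the supremum of those $0<\eta<1$ for which the stated function exists with some constant $C$. It is zero if there is no such $\eta$.
\begin{enumerate}
\item The hyperconvexity index $\alpha(\Omega)$: a continuous plurisubharmonic function $\lambda$ on $\Omega$ with $-C\delta^\eta\leq\lambda<0$.
\item The weak Diederich-Forn{\ae}ss index $DF_w(\Omega)$: a plurisubharmonic function $\lambda$ on $\Omega$ with $-C\delta^\eta\leq\lambda\leq-\delta^\eta$.
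\item The index $DF_{C^k}(\Omega)$: a function $r\in C^k(\overline\Omega)$ with $-C\delta\leq r\leq-\delta$ such that $-(-r)^\eta$ is plurisubharmonic on $\Omega$.
\end{enumerate}
If $b\Omega$ is $C^2$, the strong Diederich-Forn{\ae}ss index is $DF_s(\Omega)=DF_{C^2}(\Omega)$.
\end{defn}

The first index is due to Chen \cite{Che17}; exponents greater than one are excluded by the Hopf lemma in an inscribed ball. For the others we follow Harrington \cite{Har19}. By Proposition 3.1 of \cite{Har19}, if a function as in (2) exists for the exponent $\eta$, then one of class $C^\infty(\Omega)$ exists for every smaller exponent. Hence
\begin{equation}
\label{eq:trivial}
DF_{C^k}(\Omega)\leq DF_w(\Omega)\leq\alpha(\Omega).
\end{equation}

Harrington proved in \cite{Har08} that $DF_w(\Omega)>0$ for Lipschitz boundaries. The main theorem of \cite{Har19} says that $DF_w(\Omega)$ can be computed using Lipschitz functions $r$ in (3), and that $DF_{C^k}(\Omega)=DF_s(\Omega)$ when $b\Omega$ is $C^k$ with $k\geq 2$. That paper asks whether $DF_w(\Omega)=DF_s(\Omega)$ on $C^2$ domains. The strong index has been characterized by a differential inequality on the boundary: by Liu \cite{Liu19} and Yum \cite{Yum21} for smoother domains, and by Harrington \cite{Har22} for $C^2$ domains in Hermitian manifolds. Adachi and Yum \cite{AdYu21} compare the indices defined by strict and by non-strict plurisubharmonicity, which they also call strong and weak. All of these characterizations begin with a defining function of class at least $C^2$, so they give no upper bound for $DF_w(\Omega)$ or $\alpha(\Omega)$.

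We show that both inequalities in \eqref{eq:trivial} are equalities, even on $C^1$ domains.

\begin{thm}
\label{thm:main}
Let $1\leq k\leq\infty$, and let $\Omega\subset\C^n$ be a bounded pseudoconvex domain whose boundary is $C^k$. Then
\[
\alpha(\Omega)=DF_w(\Omega)=DF_{C^k}(\Omega).
\]
Moreover, for every $0<s<\alpha(\Omega)$ there is a $C^k$ defining function $r$ for $\Omega$ such that $-(-r)^s$ is strictly plurisubharmonic on $\Omega$.
\end{thm}

The theorem is the combination of Corollaries \ref{cor:C1} and \ref{cor:Ck}. Its regularity hypothesis cannot be relaxed from $C^1$ to Lipschitz:

\begin{thm}
\label{thm:Lipschitz}
For every $n\geq1$ and $0<\gamma<1$ there is a bounded pseudoconvex domain $\Omega\subset\C^n$ with Lipschitz boundary such that $\alpha(\Omega)=1$ and $DF_w(\Omega)\leq\frac{1}{1+\gamma}$.
\end{thm}

We mention three consequences of Theorem \ref{thm:main}. First, the Diederich-Forn{\ae}ss index can be read off from a single function. The relative extremal function $\varrho$ of a closed ball in $\Omega$ is continuous and satisfies $-\varrho\leq C_\eta\delta^\eta$ for all $\eta<\alpha(\Omega)$ (see \cite[Section 1]{Che17}). Therefore, on a $C^k$ domain,
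\[
DF_{C^k}(\Omega)=\liminf_{z\to b\Omega}\frac{\log|\varrho(z)|}{\log\delta(z)}.
\]

Second, Liu \cite{Liu19} found that the $\beta$-worm domain of \cite{DiFo77a} has strong index $\frac{\pi}{2\beta}$, so its weak index and its hyperconvexity index are also $\frac{\pi}{2\beta}$. It was observed in \cite{Har19} that a larger weak index would improve, by way of \cite{BeCh00}, the known Sobolev estimates for the Bergman projection of the worm. No improvement is possible along that route.

Third, in view of \cite{Har08}, every bounded pseudoconvex $C^1$ domain has a $C^1$ defining function $r$ with $-(-r)^s$ strictly plurisubharmonic for some $s>0$. The corresponding statement for $-\log(-r)$ was proved by Nemirovski, Reppekus, and Shcherbina \cite[Proposition 5.5]{NRS26}.

The proof has two independent parts. In Sections \ref{sec:hyperconvexity} and \ref{sec:C1} we pass from a one-sided bound to a $C^1$ defining function, using a Mellin transform along inward rays and a minimum over triples of points outside $\Omega$. In Sections \ref{sec:distance} and \ref{sec:strong} we pass from the weak index to the strong index. There we pair each interior point with its reflection through a boundary point; at the reflected point the Levi form enters with a favorable sign. Theorem \ref{thm:Lipschitz} is proved in Section \ref{sec:Lipschitz}.

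\section{Notation and Preliminary Lemmas}

Throughout, $\Omega\subset\C^n$ is a bounded pseudoconvex domain. We identify $\C^n$ with $\mathbb{R}^{2n}$ and write $\ip{Z}{W}=\sum Z_j\overline{W_j}$ and
\[
f_Z=\sum_j Z_j\frac{\partial f}{\partial z_j},\qquad f_{Z\bar W}=\sum_{j,k}Z_j\overline{W_k}\frac{\partial^2f}{\partial z_j\partial\bar z_k}.
\]
The signed distance $\rho$ equals $-\delta$ on $\Omega$ and $\delta$ off $\Omega$. A \emph{collar} is a set of the form $\{z\in\Omega:\delta(z)<\delta_0\}$. If $b\Omega$ is $C^1$, then $\nu(p)$ is the inner unit normal at $p\in b\Omega$, and $T_p=\{\tau\in\C^n:\ip{\tau}{\nu(p)}=0\}$.

A weighted geometric mean of positive plurisuperharmonic functions is plurisuperharmonic. So is the infimum of a family of such functions, provided that it is lower semi-continuous. For $s>0$, let $\cP_s(D)$ be the set of real-valued $u$ for which $e^{-su}$ is plurisuperharmonic on $D$. For $u\in C^2$ this means $u_{Z\bar Z}\geq s|u_Z|^2$ for all $Z$. The class $\cP_s$ is closed under finite maxima, and geometric means give
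\begin{equation}
\label{eq:sum}
\cP_\sigma+\cP_{\sigma'}\subset\cP_s\qquad\text{if }\frac1s=\frac1\sigma+\frac1{\sigma'}.
\end{equation}
If $D\subset\Omega$, $u\in\cP_\sigma(D)\cap C^2(D)$, and $0<s<\sigma$, then for small $t>0$ the function $v=u+t|z|^2$ satisfies
\begin{equation}
\label{eq:strict}
v_{Z\bar Z}\geq s|v_Z|^2+\tfrac t2|Z|^2,
\end{equation}
because $s|a+b|^2\leq\sigma|a|^2+\frac{s\sigma}{\sigma-s}|b|^2$.

We use the regularized maximum $\max_\xi(t_1,\ldots,t_m)$, $\xi>0$, of \cite[Lemma I.5.18]{Dem}. It is smooth, convex, and nondecreasing in each variable, its first partial derivatives sum to one, and it is within $\xi$ of the maximum. Any variable with $t_j\leq\max_it_i-2\xi$ may be omitted from it.

As in \cite[Lemma 2.3]{Har19}, it is enough to work in a collar.

\begin{lem}
\label{lem:extension}
Let $r$ be a $C^k$ defining function near $b\Omega$ such that $\lambda=-(-r)^s$ is strictly plurisubharmonic on a collar. Then $\Omega$ has a $C^k$ defining function $\tilde r$ such that $-(-\tilde r)^s$ is strictly plurisubharmonic on $\Omega$.
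\end{lem}

\begin{proof}
Fix a small $\delta_0>0$ and $C>\sup_\Omega|z|^2$. Take $t>0$ so small that $\lambda'=t(|z|^2-C)$ exceeds $\lambda$ on $\{\delta=\delta_0\}\cap\Omega$. Let $\tilde\lambda$ equal $\max_\xi(\lambda,\lambda')$ where $\delta\leq\delta_0$, and $\lambda'$ on the rest of $\Omega$. For small $\xi$ this function is $C^k$, negative, strictly plurisubharmonic, and equal to $\lambda$ near $b\Omega$. Put $\tilde r=-(-\tilde\lambda)^{1/s}$.
\end{proof}

\begin{lem}
\label{lem:flat}
If $b\Omega$ is $C^1$, then for every $\eps>0$ there is $d>0$ such that
\[
|\rho(y)-\rho(z)+\re\ip{y-z}{\nu(p)}|\leq\eps|y-z|
\]
for all $p\in b\Omega$ and $y,z\in B(p,d)$.
\end{lem}

\begin{proof}
The function $\rho$ is Lipschitz. At almost every $y\in B(p,d)$ its gradient is $-\nu(p')$, where $p'$ is the boundary point nearest to $y$. Since $|p'-p|<2d$, the claim follows from the uniform continuity of $\nu$.
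\end{proof}

The next lemma is a form of S{\l}odkowski's maximum principle for analytic set-valued functions \cite{Slo81}. We prove it because we need a local version involving several points.

\begin{lem}
\label{lem:minimum}
Let $D\subset\Omega$ be open, $X\in\C^n\setminus\{0\}$, and $E\subset\C^m$ compact. Let $\Xi(z,\zeta)$ be continuous for $z\in D$, $\zeta\in\delta(z)E$, and plurisuperharmonic on the open set where $z\in D$, $\zeta\in\delta(z)\inter E$. Suppose that for each $z\in D$ the set
\[
\{\zeta\in\delta(z)E:z-\zeta_iX\notin\Omega\text{ for all }i\}
\]
is nonempty, and that $\Xi(z,\cdot)$ attains its minimum $h(z)$ over this set only at points of $\delta(z)\inter E$. Then $h$ is plurisuperharmonic on $D$.
\end{lem}

\begin{proof}
By compactness, $h$ is lower semi-continuous. If it is not plurisuperharmonic, there are a disc $z(\xi)=z_0+\xi a$, $|\xi|\leq1$, in $D$ and a harmonic polynomial $v$ such that $h(z(\xi))+v(\xi)$ has a smaller minimum on the disc than on its boundary. This remains true if we subtract $\eps|\xi|^2$ for a small $\eps>0$. Put
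\[
f(\xi,\zeta)=\Xi(z(\xi),\zeta)+v(\xi)-\eps|\xi|^2,\qquad F=\{(\xi,\zeta):|\xi|\leq1,\ \zeta\in\delta(z(\xi))E\}.
\]
On the part of $F$ where all the points $z(\xi)-\zeta_iX$ lie outside $\Omega$, every minimum point of $f$ belongs to the open set $G=\{|\xi|<1,\ \zeta\in\delta(z(\xi))\inter E\}$.

Let $\psi$ be a smooth strictly plurisubharmonic exhaustion of $\Omega$, and put $\Omega_l=\{\psi<l\}$. Minimize $f$ on the part of $F$ where all the points $z(\xi)-\zeta_iX$ lie outside $\Omega_l$. As $l\to\infty$, every limit of minimum points is a minimum point of the previous problem. So for some large $l$ there is a minimum point $(\xi^0,\zeta^0)\in G$.

We claim that there are holomorphic functions $\zeta_i(t)$ near $t=0$ with
\[
\zeta_i(0)=\zeta_i^0,\qquad z(\xi^0+t^2)-\zeta_i(t)X\notin\Omega_l.
\]
Let $q=z(\xi^0)-\zeta_i^0X$. If $q\notin\overline{\Omega_l}$, a constant will do. Otherwise $\psi(q)=l$, and Taylor's formula gives $\psi(q+y)\geq l+\re P(y)+c|y|^2$ for small $y$. Here $c>0$, and $P$ is a holomorphic polynomial of degree at most two with $P(0)=0$. After perturbing the quadratic part of $P$ and decreasing $c$, we may assume that this quadratic part does not vanish at $X$. Then $P(t^2a-wX)=0$ is a quadratic equation for $w$ with constant nonzero leading coefficient. Its discriminant is an even polynomial in $t$, and so has a holomorphic square root near $0$. Hence there is a holomorphic root $w(t)$ with $w(0)=0$, and $\zeta_i(t)=\zeta_i^0+w(t)$ proves the claim.

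The function $t\mapsto f(\xi^0+t^2,\zeta(t))$ is superharmonic and has a local minimum at $0$, so it is constant near $0$. This is impossible, since it is the sum of a superharmonic function and $-\eps|\xi^0+t^2|^2$.
\end{proof}

Finally, we adapt the patching argument of \cite{Dem87,Har08}. It will be important that the constant $\Lambda$ below is chosen before the functions $h_j$.

\begin{lem}
\label{lem:patch}
Let $\{U_j\}$ be a finite open cover of $b\Omega$, and let $0<s<\theta$. There is $\Lambda>1$ with the following property. Suppose that $D$ is a collar, that $h_j:U_j\cap D\to(0,\infty)$ is plurisuperharmonic, and that
\[
\lim_{z\to p}\frac{h_j(z)}{\delta(z)^\theta}=\Psi_j(p)\in(0,\infty)\qquad\text{for }p\in U_j\cap b\Omega.
\]
Suppose also that $\Psi_j<\Lambda\Psi_k$ on $U_j\cap U_k\cap b\Omega$ for all $j,k$. Then there are a collar $D'$ and $u\in\cP_s(D')$ such that $u+\log\delta$ has a finite limit at every point of $b\Omega$.
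\end{lem}

\begin{proof}
Choose $\chi_j\in C_0^\infty(U_j)$ with $0\leq\chi_j\leq1$ and $\max_j\chi_j=1$ near $b\Omega$. Define $\sigma'$ by $1/\sigma'=1/s-1/\theta$. If $A$ is large and then $t>0$ is small, each $v_j=2t(A|z|^2+\chi_j)$ lies in $\cP_{\sigma'}(\Omega)$. Set $\Lambda=e^{\theta t}$.

Given the $h_j$, let $u_j=-\theta^{-1}\log h_j$. Then $u_j+v_j\in\cP_s$ by \eqref{eq:sum}. By compactness, $|u_j-u_k|<t$ on $\supp\chi_j\cap\supp\chi_k\cap D'$ for a thin enough collar $D'$. Put
\[
u(z)=\max\{u_j(z)+v_j(z):z\in\supp\chi_j\}.
\]
An index with $\chi_j(z)\leq1/2$ loses to one with $\chi_k(z)=1$. So near any $z_0\in D'\cup b\Omega$, the maximum may be taken over the fixed set of indices with $\chi_j(z_0)>1/4$. Both assertions follow.
\end{proof}

\section{The Hyperconvexity Index on $C^1$ Domains}
\label{sec:hyperconvexity}

In this section we turn a one-sided bound into exact boundary asymptotics.

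\begin{prop}
\label{prop:asymptotic}
Suppose that $b\Omega$ is $C^1$ and $0<s<\alpha(\Omega)$. Then there are a collar $D$ and $u\in\cP_s(D)$ such that $u+\log\delta$ has a finite limit at every point of $b\Omega$.
\end{prop}

We first extend the given function along inward rays.

\begin{lem}
\label{lem:rays}
Suppose that $b\Omega$ is $C^1$, and let $H$ be continuous and plurisuperharmonic on $\Omega$ with $0<H\leq C\delta^\eta$. For every $0<\gamma<1$ there is $d>0$ such that the set
\[
\mathcal{C}=\{(z,V)\in\overline\Omega\times\C^n:|z-p|<d,\ \re\ip{V}{\nu(p)}>\gamma|V|\text{ for some }p\in b\Omega\}
\]
carries a bounded, positive, continuous function $\hat H$ with the following properties.
\begin{enumerate}
\item $\hat H$ is plurisuperharmonic in $(z,V)$ where $z\in\Omega$.
\item For $p\in b\Omega$, $\hat H(p,V)$ is plurisuperharmonic in $V$, and $\hat H(p,V)\leq C'|V|^\eta$ with $C'$ independent of $p$.
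\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:flat} we can choose $d$ so that $\rho(z+V)\leq-\gamma|V|/2$ whenever $(z,V)\in\mathcal{C}$ and $|V|<d$. Let $c>0$ be the minimum of $H$ on $\{\rho\leq-\gamma d/4\}$. Set $\hat H(z,V)=\min\{H(z+V),c\}$ if $|V|<d$, and $\hat H(z,V)=c$ if $|V|>d/2$. The two definitions agree on the overlap. The estimate in (2) holds because $\delta(p+V)\leq|V|$.
\end{proof}

The idea is now as follows. The Mellin transform $\Phi(z,V)$ of $\hat H$ is homogeneous in $V$. We would like to minimize $\Phi(z,z-q)$ over the points $q\notin\Omega$ on a transversal complex line through $z$, and to apply Lemma \ref{lem:minimum}. However, the minimum may escape to infinity in directions nearly tangent to $b\Omega$. To prevent this we add two more points outside $\Omega$, which a weight forces to lie in nearly opposite directions from $z$. We then evaluate $\Phi$ at a geometric mean of the three displacements, which stays in a proper subsector.

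\begin{proof}[Proof of Proposition \ref{prop:asymptotic}]
Choose $s<\sigma<\eta<\alpha(\Omega)$ and a function $H$ as in Lemma \ref{lem:rays}. Fix $0<\eps<1/4$ so that
\[
\theta=(1-2\eps)\sigma>s.
\]

\emph{Step 1: transversal directions.}
Cover $b\Omega$ by finitely many balls $U_j$, centered at points $p_j\in b\Omega$, such that $|\nu(p)-\nu(p_j)|\leq\eps/30$ on $K_j=\overline{U_j}\cap b\Omega$. Let $B_j=\{X:|X-\nu(p_j)|\leq\eps/15\}$. For $p\in K_j$ and $X\in B_j$ we have $|X-\nu(p)|\leq\eps/10$, so we may write
\begin{equation}
\label{eq:g}
X=g(\nu(p)+Y),\qquad g=\ip{X}{\nu(p)},\quad Y\in T_p,
\end{equation}
with $1/2<|g|<2$, $|\arg g|<\eps/4$, and $|Y|\leq1$. Every $Y\in T_p$ with $|Y|\leq\eps/30$ occurs in this way, with $g=1$.

Let $\Lambda$ be the constant of Lemma \ref{lem:patch} for this cover and for $s<\theta$. Fix $1<\beta<2$ with $\beta^2<\Lambda$, and then $R>1$ with
\[
\frac{\log R}{\log(30R/\eps)}\geq\frac1\beta.
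\]

\emph{Step 2: the Mellin transform.}
Apply Lemma \ref{lem:rays} with $\gamma=(\sin\eps)/(R+2)$. For $p\in b\Omega$ and $(p,V)\in\mathcal{C}$, put
\[
\Phi(p,V)=\int_0^\infty\hat H(p,aV)\,\frac{da}{a^{1+\sigma}}.
\]
The integral converges since $0<\sigma<\eta$. The function $\Phi$ is positive and continuous. In $V$ it is plurisuperharmonic and positively homogeneous of degree $\sigma$. Consider the sectors
\[
S=\{\mu\neq0:|\arg\mu|\leq\tfrac\pi2-\eps\},\qquad S_0=\{\mu\neq0:|\arg\mu|\leq\tfrac\pi2-\tfrac{5\eps}4\}.
\]
If $\mu\in S$, $Y\in T_p$, and $|Y|\leq R$, then $(p,\mu(\nu(p)+Y))\in\mathcal{C}$. Apply the minimum principle to the annulus $\eps/30\leq|Y|\leq R$ in each complex line through $0$ in $T_p$, comparing with a multiple of $\log(R/|Y|)$. By the choice of $R$, this gives
\begin{equation}
\label{eq:circles}
\min_{|Y|\leq\eps/30}\Phi(p,\mu(\nu(p)+Y))\leq\beta\min_{|Y|\leq1}\Phi(p,\mu(\nu(p)+Y))\qquad(\mu\in S).
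\end{equation}

At interior points the integral diverges, so we truncate it. For $X\in B_j$, $\mu\in S_0$, and $z\in\overline\Omega$ with $\dist(z,K_j)<d$, put
\[
\Phi_L(z,X,\mu)=\int_0^\infty\min\{\hat H(z,a\mu X),\,La\re\mu\}\,\frac{da}{a^{1+\sigma}}.
\]
Here $(z,a\mu X)\in\mathcal{C}$ by \eqref{eq:g}, as $g\mu\in S$. Since $\sigma<1$, the function $\Phi_L$ is finite, positive, and continuous. It is positively homogeneous of degree $\sigma$ in $\mu$, and it is plurisuperharmonic in $(z,\mu)$ for $z\in\Omega$, $\mu\in\inter S_0$. For $p\in K_j$ it increases to $\Phi(p,\mu X)$ as $L\to\infty$. By Dini's theorem and homogeneity we can fix $L$ so that, for all $j$,
\begin{equation}
\label{eq:Dini}
\beta^{-1}\Phi(p,\mu X)\leq\Phi_L(p,X,\mu)\leq\Phi(p,\mu X)\qquad(p\in K_j,\ X\in B_j,\ \mu\in S_0).
\end{equation}
By compactness there are $c_1,c_2>0$ such that, on the same set,
\begin{equation}
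\label{eq:c1c2}
c_1|g\mu|^\sigma\leq\Phi_L(p,X,\mu)\leq c_2|g\mu|^\sigma.
\end{equation}

\emph{Step 3: the problem at a boundary point.}
For $\zeta=(\zeta_0,\zeta_1,\zeta_2)$, using principal branches, define
\[
m(\zeta)=\zeta_0^{1-2\eps}\zeta_1^\eps\zeta_2^\eps,\qquad\omega(\zeta)=\arg\zeta_1-\arg\zeta_2,\qquad W(\zeta)=\pi+\kappa-\omega(\zeta),
\]
where $0<\kappa<1$ will be chosen shortly. Let
\[
\Gamma=\{\zeta\in(\C\setminus\{0\})^3:|\arg\zeta_i|\leq\tfrac\pi2+\tfrac\eps4,\ \tfrac\pi2\leq\omega(\zeta)\leq\pi+\tfrac\kappa2\}.
\]
On $\Gamma$, the function $W$ is positive and pluriharmonic. Also $|\arg\zeta_1+\arg\zeta_2|\leq\frac\pi2+\frac\eps2$ there, so
\[
|\arg m(\zeta)|\leq(1-2\eps)\left(\tfrac\pi2+\tfrac\eps4\right)+\eps\left(\tfrac\pi2+\tfrac\eps2\right)=\tfrac\pi2-\left(\tfrac\pi2-\tfrac14\right)\eps.
\]
Thus $m(\zeta)\in\inter S_0$, and we may define
\[
\Xi_X(z,\zeta)=\Phi_L(z,X,m(\zeta))^{1-2\eps}\,W(\zeta)^{2\eps}.
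\]
This is continuous, positively homogeneous of degree $\theta$ in $\zeta$, and plurisuperharmonic in $(z,\zeta)$ for $z\in\Omega$, $\zeta\in\inter\Gamma$.

Let $\mathcal{D}=\{w\in\C^3:\re w_i\geq1,\ \omega(w)\geq\pi/2\}$. For $p\in K_j$ and $X\in B_j$, with $g$ as in \eqref{eq:g}, we have $g^{-1}\mathcal{D}\subset\Gamma$. Put
\begin{equation}
\label{eq:model}
\Psi(p,X)=\inf_{\zeta\in g^{-1}\mathcal{D}}\Xi_X(p,\zeta).
\end{equation}
We claim that $\kappa$ and $M$ can be chosen, independently of $j$, $p$, and $X$, so that this infimum is attained, and is attained only in the interior of the compact set
\[
E=\{\zeta\in\Gamma:1/2\leq|\zeta_i|\leq M\}.
\]

For $w=g\zeta\in\mathcal{D}$ we have $m(w)=g\,m(\zeta)$ and $W(w)=W(\zeta)$. So \eqref{eq:c1c2} gives
\[
c_1^{1-2\eps}|m(w)|^\theta W(w)^{2\eps}\leq\Xi_X(p,\zeta)\leq c_2^{1-2\eps}|m(w)|^\theta W(w)^{2\eps}.
\]
At $w=(1,1+i/\kappa,1-i/\kappa)\in\mathcal{D}$ we have $|m(w)|\leq(2/\kappa^2)^\eps$ and $W(w)\leq3\kappa$. The upper bound is then $O(\kappa^{2\eps(1-\theta)})$, and we fix $\kappa$ so that it is less than $c_1^{1-2\eps}$. On the other hand, throughout $\mathcal{D}$ we have $|m(w)|\geq\max_i|w_i|^\eps\geq1$ and $W(w)>\kappa$. The lower bound therefore exceeds $c_1^{1-2\eps}$ if $\omega(w)=\pi/2$. It also does so if $\max_i|w_i|\geq M/2$, provided that $M$ is large. Hence the infimum is positive and is attained, and every minimum point has $\pi/2<\omega(w)<\pi$ and $1\leq|w_i|<M/2$. The bounds on $g$ now give $\zeta\in\inter E$, as claimed.

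\emph{Step 4: the problem at an interior point.}
For $X\in B_j$ and $z\in U_j\cap\Omega$ near $b\Omega$, put
\begin{gather*}
E(z,X)=\{\zeta\in E:z-\delta(z)\zeta_iX\notin\Omega\text{ for }i=0,1,2\},\\
h_X(z)=\delta(z)^\theta\min_{\zeta\in E(z,X)}\Xi_X(z,\zeta).
\end{gather*}
Let $z_l\to p\in K_j$ and $X_l\to X$. By Lemma \ref{lem:flat},
\[
\frac{\rho(z_l-\delta(z_l)\mu X_l)}{\delta(z_l)}\longrightarrow\re(g\mu)-1
\]
uniformly for $|\mu|\leq M$. So every limit of points of $E(z_l,X_l)$ lies in $g^{-1}\mathcal{D}$. Conversely, if $\zeta\in g^{-1}\mathcal{D}\cap\inter E$ and $t>0$ is small, then $(1+t)\zeta\in E(z_l,X_l)$ for all large $l$. By Step 3, it follows that $E(z_l,X_l)$ is nonempty for large $l$, that
\begin{equation}
\label{eq:convergence}
\delta(z_l)^{-\theta}h_{X_l}(z_l)\longrightarrow\Psi(p,X),
\end{equation}
and that every limit of minimum points is a minimum point for \eqref{eq:model}. Such a limit lies in $\inter E$.

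By compactness, there is therefore a collar $D$ such that, for all $z\in U_j\cap D$ and $X\in B_j$, the set $E(z,X)$ is nonempty and all minimum points lie in $\inter E$. Lemma \ref{lem:minimum} and the homogeneity of $\Xi_X$ show that $h_X$ is plurisuperharmonic on $U_j\cap D$. The function $h_X(z)$ is jointly lower semi-continuous in $(z,X)$. Hence $h_j=\min_{X\in B_j}h_X$ is lower semi-continuous, and so it is plurisuperharmonic. By \eqref{eq:convergence},
\[
\lim_{z\to p}\frac{h_j(z)}{\delta(z)^\theta}=\Psi_j(p):=\inf_{X\in B_j}\Psi(p,X)\in(0,\infty).
\]

\emph{Step 5: comparison on overlaps.}
The function
\[
\Psi_*(p)=\inf\left\{\Phi\bigl(p,m(w)(\nu(p)+Y)\bigr)^{1-2\eps}W(w)^{2\eps}:w\in\mathcal{D},\ Y\in T_p,\ |Y|\leq1\right\}
\]
does not depend on $j$. For $w=g\zeta$ we have $m(\zeta)X=m(w)(\nu(p)+Y)$. So the first inequality in \eqref{eq:Dini} gives $\Psi_j\geq\beta^{-1}\Psi_*$ on $K_j$. Since every $Y$ with $|Y|\leq\eps/30$ occurs in \eqref{eq:g}, the second inequality in \eqref{eq:Dini} and \eqref{eq:circles} give $\Psi_j\leq\beta\Psi_*$. Thus $\Psi_j\leq\beta^2\Psi_k<\Lambda\Psi_k$ on $K_j\cap K_k$, and Lemma \ref{lem:patch} completes the proof.
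\end{proof}

\section{Defining Functions on $C^1$ Domains}
\label{sec:C1}

We now smooth the function just constructed, at a scale determined by the smoothed function itself. The implicit equation below is modeled on Lieberman's regularized distance \cite{Lie85}. Treating the logarithm of the smoothing radius as the real part of a complex variable is an idea of Kiselman; see \cite{Kis94}.

\begin{prop}
\label{prop:C1}
Suppose that $b\Omega$ is $C^1$, that $D$ is a collar, and that $u\in\cP_\sigma(D)$ is such that $u+\log\delta$ has a finite limit $\varphi(p)$ at every $p\in b\Omega$. Then for every $0<s<\sigma$ there is a $C^1$ defining function $r$ near $b\Omega$ such that $-(-r)^s$ is smooth and strictly plurisubharmonic on a collar.
\end{prop}

\begin{proof}
Shrink $D$ so that $|u+\log\delta|\leq C_0$, and let $h=e^{-\sigma u}$. Let $\chi$ be a smooth radial probability density supported in the unit ball. Fix $0<\kappa<1/4$ with $\sigma/(1+3\kappa)>s$, and put $\kappa'=\kappa e^{-C_0-2}$. For $z$ in a thinner collar and real $y$ with $|y+\log\delta(z)|<C_0+2$, define
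\[
U(z,y)=-\frac1\sigma\log\int h(z+\kappa'e^{-y}\xi)\chi(\xi)\,dV(\xi).
\]
The smoothing radius is at most $\kappa\delta(z)$. Hence $U$ is smooth and $|U+\log\delta|<C_0+1$. Since $h$ is superharmonic, $U_y\leq0$. It follows that the equation
\begin{equation}
\label{eq:implicit}
y=U(z,y)
\end{equation}
has a unique solution $y(z)$ in the given interval, and that this solution is smooth.

As $\chi$ is radial, we may replace $e^{-y}$ in the integral by $e^{-w}$ for any $w\in\C$ with $\re w=y$. So $(z,w)\mapsto U(z,\re w)$ belongs to $\cP_\sigma$. We evaluate this on the vector $(Z,2y_Z)$. By \eqref{eq:implicit}, the first derivative along this vector is $U_Z+U_yy_Z=y_Z$. Differentiating \eqref{eq:implicit} twice, we obtain
\begin{equation}
\label{eq:y}
(1-U_y)\,y_{Z\bar Z}=U_{Z\bar Z}+2\re(U_{Zy}\overline{y_Z})+U_{yy}|y_Z|^2\geq\sigma|y_Z|^2.
\end{equation}

Now let $z\to p\in b\Omega$. By Lemma \ref{lem:flat},
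\[
\delta(z)^{-\sigma}h(z+\delta(z)x)\longrightarrow e^{-\sigma\varphi(p)}(1+\re\ip{x}{\nu(p)})^\sigma
\]
uniformly for $|x|\leq1/2$. Derivatives of the convolution can be placed on $\chi$. Therefore $U(z+\delta(z)x,\,y'-\log\delta(z))+\log\delta(z)$ converges to
\[
U^p(x,y')=\varphi(p)-\frac1\sigma\log\int\left(1+\re\ip{x+\kappa'e^{-y'}\xi}{\nu(p)}\right)^\sigma\chi(\xi)\,dV(\xi)
\]
in $C^1$, for $|x|\leq1/8$ and $|y'|\leq C_0+3/2$. We have $-2\kappa\leq U^p_{y'}\leq0$, and $\nabla_xU^p$ is a negative multiple of $\nu(p)$. Consequently $y(z)+\log\delta(z)$ tends to the unique solution of $y'=U^p(0,y')$, and
\[
\delta(z)\nabla y(z)=\frac{\delta(z)\nabla_zU}{1-U_y}
\]
tends to a nonzero limit. So the gradient of $-e^{-y}$ has a nonzero limit at every boundary point. Since $b\Omega$ is $C^1$, the function $-e^{-y}$ extends to a $C^1$ defining function.

Finally, $|U_y(z,y(z))|\leq3\kappa$ on a thin collar, so $y\in\cP_{\sigma/(1+3\kappa)}$ there by \eqref{eq:y}. By \eqref{eq:strict}, $r=-e^{-y-t|z|^2}$ has the required properties for small $t>0$.
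\end{proof}

\begin{cor}
\label{cor:C1}
Theorem \ref{thm:main} holds for $k=1$. In particular, $\alpha(\Omega)=DF_w(\Omega)$ whenever $b\Omega$ is $C^1$.
\end{cor}

\begin{proof}
Given $0<s<\alpha(\Omega)$, apply Proposition \ref{prop:asymptotic} with an exponent between $s$ and $\alpha(\Omega)$. Then apply Proposition \ref{prop:C1} and Lemma \ref{lem:extension}. A constant multiple of the resulting defining function is admissible in Definition \ref{defn:indices} (3). So $\alpha(\Omega)\leq DF_{C^1}(\Omega)$, and \eqref{eq:trivial} gives equality.
\end{proof}

\section{The Distance Function on $C^2$ Domains}
\label{sec:distance}

Suppose that $b\Omega$ is $C^k$ with $k\geq2$. Then $\rho$ is $C^k$ near $b\Omega$ \cite{KrPa81}, and every nearby point is uniquely of the form $q=p+t\nabla\rho(p)$, with $p\in b\Omega$ and $t=\rho(q)$. Moreover $\nabla\rho(q)=\nabla\rho(p)$, and the real Hessians are related by Weinstock's formula (\cite{Wei75}; see also \cite[Section 4]{Har19}):
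\begin{equation}
\label{eq:Weinstock}
\nabla^2\rho(q)=(I+t\nabla^2\rho(p))^{-1}\nabla^2\rho(p).
\end{equation}
Put $N=2\nabla\rho$, so that $\rho_N=1$. For $p\in b\Omega$, $\tau\in\C^n$, and $b\in\C$, define $A_p(\tau)=\rho_{\tau\bar N}(p)$ and
\begin{gather*}
Q_p(\tau)=\tfrac14\left(|\nabla^2\rho(p)\tau|^2+|\nabla^2\rho(p)(i\tau)|^2\right),\\
B_p(\tau,b)=Q_p(\tau)-2\re(A_p(\tau)\bar b)+|b|^2.
\end{gather*}
Thus $B_p$ is a Hermitian form in $(\tau,b)$ that depends continuously on $p$. The following expansion is valid on both sides of the boundary.

\begin{lem}
\label{lem:expansion}
Let $p\in b\Omega$ and $q=p+t\nabla\rho(p)$, with $t\neq0$ small. Let $Z=\tau+tbN(p)$, where $\tau\in T_p$ and $b\in\C$. Then $(\log|\rho|)_Z(q)=b$, and
\[
(\log|\rho|)_{Z\bar Z}(q)=t^{-1}\rho_{\tau\bar\tau}(p)-B_p(\tau,b)+O(|t|)(|\tau|^2+|b|^2)
\]
uniformly in $p$.
\end{lem}

\begin{proof}
We have $\rho_Z(q)=tb$, so $(\log|\rho|)_{Z\bar Z}(q)=t^{-1}\rho_{Z\bar Z}(q)-|b|^2$. Recall that $4f_{\tau\bar\tau}=\nabla^2f(\tau,\tau)+\nabla^2f(i\tau,i\tau)$. By \eqref{eq:Weinstock}, $\nabla^2\rho(q)=\nabla^2\rho(p)-t(\nabla^2\rho(p))^2+O(t^2)$. Hence
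\[
\rho_{Z\bar Z}(q)=\rho_{\tau\bar\tau}(p)-tQ_p(\tau)+2t\re(A_p(\tau)\bar b)+O(t^2)(|\tau|^2+|b|^2).\qedhere
\]
\end{proof}

The next lemma is the sufficiency of the boundary criterion of \cite{Liu19,Yum21,Har19,Har22}, in the form that we need.

\begin{lem}
\label{lem:criterion}
Let $0<s<1$. Suppose that $\varphi$ is $C^2$ near $b\Omega$, and that at every $p\in b\Omega$
\begin{equation}
\label{eq:criterion}
\varphi_{\tau\bar\tau}(p)+B_p(\tau,b)>s|\varphi_\tau(p)-b|^2\qquad\text{for all }(\tau,b)\in(T_p\times\C)\setminus\{0\}.
\end{equation}
Then $-(-e^{-\varphi}\rho)^s$ is strictly plurisubharmonic on a collar.
\end{lem}

\begin{proof}
Let $v=\varphi-\log|\rho|$, and use the notation of Lemma \ref{lem:expansion} with $t<0$. Every vector $Z$ has the form given there. Pseudoconvexity gives $-t^{-1}\rho_{\tau\bar\tau}(p)\geq0$. So, uniformly as $t\to0$,
\[
v_{Z\bar Z}(q)-s|v_Z(q)|^2\geq\varphi_{\tau\bar\tau}(p)+B_p(\tau,b)-s|\varphi_\tau(p)-b|^2-o(1)(|\tau|^2+|b|^2).
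\]
By compactness, the right side is positive for $Z\neq0$ and $|t|$ small.
\end{proof}

\section{The Strong Diederich-Forn{\ae}ss Index on $C^k$ Domains}
\label{sec:strong}

We build a solution of \eqref{eq:criterion} by a penalized supremum, as in the doubling of variables in the theory of viscosity solutions \cite{CIL92}, followed by Richberg's patching argument \cite{Ric68}. It would be natural to maximize $u(p+V)+\log\delta(p+V)$ over $V$. But then the Levi form near $p$, divided by $\delta(p+V)$, appears with the wrong sign, and on a $C^2$ boundary it has no useful bound. We therefore replace $\delta(p+V)$ by $\rho(p-V)$.

\begin{prop}
\label{prop:strong}
Suppose that $b\Omega$ is $C^2$ and $0<s<DF_w(\Omega)$. Then there is $\varphi\in C^\infty(\C^n)$ satisfying \eqref{eq:criterion} at every point of $b\Omega$.
\end{prop}

\begin{proof}
By the smoothing result quoted before \eqref{eq:trivial}, together with \eqref{eq:strict}, there are $s<\eta<1$, $c>0$, and $u\in C^\infty(\Omega)$ such that
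\begin{equation}
\label{eq:u}
|u+\log\delta|\leq C_0,\qquad u_{Z\bar Z}\geq\eta|u_Z|^2+c|Z|^2.
\end{equation}
Let $0<\kappa<1$, choose $M>2$ with $\kappa\log(M/2)>2C_0+1$, and let $\eps>0$ be small. Below, $C$ denotes constants independent of $\kappa$, $M$, $\eps$, and $p$. The symbol $o(1)$ denotes quantities that tend to zero uniformly as $\eps\to0$ with $\kappa$ and $M$ fixed.

\emph{Step 1: the supremum.}
Define
\begin{gather*}
G(x,V)=u(x+V)+(1+\kappa)\log\rho(x-V)-\kappa\log\frac{|V|^2+\eps^2}{\eps},\\
\mathcal{K}_p=\{V:|V|\leq M\eps,\ \re\ip{V}{\nu(p)}\geq\eps/M\}\qquad(p\in b\Omega).
\end{gather*}
For $V\in\mathcal{K}_p$, write $v=\re\ip{V}{\nu(p)}$. Then $\rho(p\pm V)=\mp v(1+o(1))$ by Lemma \ref{lem:flat}. So $G$ is $C^2$ near $(p,V)$, and
\[
\left|G(p,V)-\kappa\log\frac{v\eps}{|V|^2+\eps^2}\right|\leq C_0+o(1).
\]
The fraction equals $1/2$ at $V=\eps\nu(p)$, and it is at most $1/M$ on the boundary of $\mathcal{K}_p$. By the choice of $M$, for small $\eps$ the maximum
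\[
F(p)=\max_{V\in\mathcal{K}_p}G(p,V)
\]
is attained in the interior of $\mathcal{K}_p$. The function $F$ is continuous on $b\Omega$, since locally $\mathcal{K}_p$ is the image of a fixed compact set under a unitary map depending continuously on $p$.

\emph{Step 2: functions touching $F$ from below.}
Fix $p\in b\Omega$ and an interior maximum point $V$. Let $q=p-V$ and $t=\rho(q)$, so that $0<t\leq|V|$. For $\tau\in T_p$, let $a(\tau)=G_\tau(p,V)$, the derivative being taken in the first variable. Set
\begin{equation}
\label{eq:b}
b(\tau)=\frac{A_p(\tau)-s\,a(\tau)}{1-s},\qquad L\tau=\bigl(\rho_\tau(q)-t\,b(\tau)\bigr)N(q).
\end{equation}
These are complex linear in $\tau$. Extend $L$ to a complex linear map on $\C^n$, and put
\[
f(x)=G(x,V+L(x-p)).
\]
Then $f$ is $C^2$ near $p$, $f(p)=F(p)$, and $f\leq F$ on $b\Omega$ near $p$. Since $\nabla_VG(p,V)=0$, we also have $f_\tau(p)=a(\tau)$.

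Fix $\tau\in T_p$. Write $a=a(\tau)$, $b=b(\tau)$, and $\mathcal{N}=|\tau|+|a-b|$. From $b=A_p(\tau)+s(b-a)$ we get $|b|\leq C\mathcal{N}$. As $\rho_\tau(p)=0$, we have $|\rho_\tau(q)|\leq C|V||\tau|$. Therefore
\begin{equation}
\label{eq:L}
|L\tau|\leq C|V|\mathcal{N}.
\end{equation}
We now differentiate the terms of $f$ at $p$ in the direction $\tau$.

Let $p'$ be the boundary point nearest to $q$, and let $\tau'=\tau-\rho_\tau(q)N(q)\in T_{p'}$. Then $|p'-p|=o(1)$, $|\tau'-\tau|=o(1)|\tau|$, and
\[
\tau-L\tau=\tau'+tbN(p').
\]
Since $t>0$, pseudoconvexity gives $t^{-1}\rho_{\tau'\bar\tau'}(p')\geq0$. By Lemma \ref{lem:expansion} and the continuity of $B_p$, the function $\ell(x)=\log\rho(x-V-L(x-p))$ satisfies
\[
\ell_\tau=b,\qquad\ell_{\tau\bar\tau}\geq-B_p(\tau,b)-o(1)\mathcal{N}^2.
\]
By \eqref{eq:L}, the function $\tilde\ell(x)=\log(|V+L(x-p)|^2+\eps^2)$ satisfies
\[
|\tilde\ell_\tau|\leq\frac{|L\tau|}{|V|}\leq C\mathcal{N},\qquad\tilde\ell_{\tau\bar\tau}\leq\frac{|L\tau|^2}{|V|^2}\leq C\mathcal{N}^2.
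\]
Finally, let $Z=\tau+L\tau$. Then $|Z-\tau|\leq o(1)\mathcal{N}$. The identity $a=u_Z(p+V)+(1+\kappa)b-\kappa\tilde\ell_\tau$ shows that
\[
|u_Z(p+V)-(a-b)|\leq C\kappa\mathcal{N}.
\]
Combining these estimates with \eqref{eq:u} and $|B_p(\tau,b)|\leq C\mathcal{N}^2$, we find
\[
f_{\tau\bar\tau}(p)+B_p(\tau,b)\geq\eta|a-b|^2+c|\tau|^2-(C\kappa+o(1))\mathcal{N}^2.
\]
Now fix $\kappa$, then $M$, then $\eps$, independently of $p$, so that the right side is at least $s|a-b|^2+\frac c2|\tau|^2$.

By \eqref{eq:b}, the number $b(\tau)$ minimizes $b'\mapsto B_p(\tau,b')-s|a-b'|^2$, a quadratic function with leading term $(1-s)|b'|^2$. So for all $\tau\in T_p$ and $b'\in\C$,
\[
f_{\tau\bar\tau}(p)+B_p(\tau,b')-s|f_\tau(p)-b'|^2\geq\tfrac c2|\tau|^2+(1-s)|b'-b(\tau)|^2.
\]
It follows that $f-\frac c4|x-p|^2$ satisfies \eqref{eq:criterion} at $p$, and hence at all nearby boundary points.

\emph{Step 3: patching.}
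Choose $d_p>0$ so small that $f$ is $C^2$ near $\overline{B(p,d_p)}$, and so that on $b\Omega\cap\overline{B(p,d_p)}$ we have $f\leq F$ and the function
\[
g_p(x)=f(x)-\tfrac c4|x-p|^2+\tfrac c8d_p^2
\]
satisfies \eqref{eq:criterion}. Then $g_p\leq F-\frac c8d_p^2$ on $b\Omega\cap bB(p,d_p)$. On the other hand, $g_p>F$ on a neighborhood of $p$ in $b\Omega\cap B(p,d_p)$. Finitely many of these neighborhoods, belonging to points $p_j$, cover $b\Omega$. Take $0<2\xi<\min_j\frac c8d_{p_j}^2$, and set
\[
\varphi(x)=\max\nolimits_\xi\{g_{p_j}(x):x\in B(p_j,d_{p_j})\}.
\]
Near a point of $b\Omega\cap bB(p_j,d_{p_j})$ the index $j$ may be omitted. So $\varphi$ is $C^2$ near $b\Omega$.

At each boundary point, $\varphi_\tau$ is a convex combination of the $(g_{p_j})_\tau$, and $\varphi_{\tau\bar\tau}$ is at least the same combination of the $(g_{p_j})_{\tau\bar\tau}$. The right side of \eqref{eq:criterion} is convex in $\varphi_\tau$, so $\varphi$ satisfies \eqref{eq:criterion}. By compactness, so does any function in $C^\infty(\C^n)$ that is sufficiently $C^2$-close to $\varphi$ near $b\Omega$.
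\end{proof}

\begin{cor}
\label{cor:Ck}
Theorem \ref{thm:main} holds for $2\leq k\leq\infty$. In particular, $DF_w(\Omega)=DF_s(\Omega)$ whenever $b\Omega$ is $C^2$.
\end{cor}

\begin{proof}
Let $0<s<DF_w(\Omega)$, and take $\varphi$ from Proposition \ref{prop:strong}. Then $e^{-\varphi}\rho$ is a $C^k$ defining function near $b\Omega$. Lemmas \ref{lem:criterion} and \ref{lem:extension} give a $C^k$ defining function $r$ with $-(-r)^s$ strictly plurisubharmonic on $\Omega$. Hence $DF_{C^k}(\Omega)=DF_w(\Omega)$, and this equals $\alpha(\Omega)$ by Corollary \ref{cor:C1}.
\end{proof}

\section{The Hyperconvexity Index on Lipschitz Domains}
\label{sec:Lipschitz}

The example below resembles a re-entrant corner over arbitrarily long ranges of scales. The weak index detects every such range. The ranges are so sparse, however, that they do not affect the hyperconvexity index.

\begin{proof}[Proof of Theorem \ref{thm:Lipschitz}]
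We begin with $n=1$. Let $\Delta=\{|z-1|<1\}$, and for $j\geq1$ let $b_j=2^{-j^3}$ and $a_j=2^{-j}b_j$. The product
\[
P(z)=\prod_{j\geq1}\frac{z+a_j}{z+b_j}
\]
is holomorphic and zero-free off $(-\infty,0]$. Suppose that $\re z>0$. Then $|P(z)|\leq1$. Up to a common sign, the arguments of the factors are the angles subtended at $z$ by the disjoint intervals $[-b_j,-a_j]$. Hence $|\arg P(z)|\leq\pi/2$.

Let $f$ be a primitive of $P^\gamma$. Then $|f'|\leq1$ and $|\arg f'|\leq\gamma\pi/2$ on $\Delta$. Integration along segments shows that $f$ extends continuously and injectively to $\overline\Delta$. The Jordan curve $f(b\Delta)$ is smooth away from $f(0)$. Near $f(0)$ its tangent vectors lie in a sector of opening less than $\pi$, so it is a Lipschitz graph there. Thus $G=f(\Delta)$ is a bounded Lipschitz domain. By Koebe's theorem, $\delta_G(f(z))$ is comparable to $\delta_\Delta(z)|f'(z)|$.

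For $z\in\Delta$ we have
\[
|P(z)|^{-1}\leq\prod_j\left(1+\frac{b_j}{\max\{a_j,|z|\}}\right).
\]
The factors with $b_j\leq|z|$ have product at most $e^2$. The others have $j<(\log_2(1/|z|))^{1/3}$, and the $j$th is at most $2^{j+1}$. So for every $\eps>0$,
\[
|f'(z)|\geq c_\eps|z|^\eps\geq c_\eps\delta_\Delta(z)^\eps.
\]
The negative subharmonic function $\lambda=|f^{-1}-1|^2-1$ therefore satisfies $-\lambda\leq C_\eps\delta_G^{1/(1+\eps)}$. Hence $\alpha(G)=1$.

Now suppose that $H$ is superharmonic on $G$ and comparable to $\delta_G^\eta$. By Koebe's distortion theorem in $B(b_j,b_j)\subset\Delta$, we have $H\circ f\geq c(b_jf'(b_j))^\eta$ on $\{|z-b_j|\leq b_j/2\}$. Here and below the constants are independent of $j$. Comparison with $\log(b_j/|z-b_j|)$ on the annulus $b_j/2<|z-b_j|<b_j$ gives
\[
H(f(a_j))\geq c\,2^{-j}(b_jf'(b_j))^\eta.
\]
Every factor of $P$ is increasing on the positive real axis. Keeping only the $j$th factor, we get $P(a_j)/P(b_j)\leq4a_j/b_j=4\cdot2^{-j}$. So
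\[
H(f(a_j))\leq C(a_jf'(a_j))^\eta\leq C\,2^{-j(1+\gamma)\eta}(b_jf'(b_j))^\eta.
\]
Letting $j\to\infty$ gives $(1+\gamma)\eta\leq1$. Thus $DF_w(G)\leq\frac1{1+\gamma}$.

For $n>1$, let $\Omega=G\times B$, where $B$ is the unit ball of $\C^{n-1}$. This is a pseudoconvex Lipschitz domain with $\delta_\Omega=\min\{\delta_G,\delta_B\}$. The function $\max\{\lambda(z_1),|z'|^2-1\}$ shows that $\alpha(\Omega)=1$, and restriction to $G\times\{0\}$ shows that $DF_w(\Omega)\leq DF_w(G)$.
\end{proof}

\end{document}
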